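\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,euscript}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\eqdef}{\stackrel{\scriptscriptstyle\rm def}{=}}
\def\bN{\mathbb{N}}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\bA{\mathbb{A}}
\def\bB{\mathbb{B}}
\def\cI{\EuScript{I}}
\def\cK{\EuScript{K}}
\def\cL{\EuScript{L}}
\def\cR{\EuScript{R}}
\def\cT{\EuScript{T}}
\def\cW{\EuScript{W}}
\def\eps{\varepsilon}
\def\wt{\widetilde}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sch}{Sch}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{The Lyapunov spectrum determines a parabolic system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider smooth interval maps with finitely many increasing full branches and one indifferent fixed point, such as the Manneville-Pomeau maps and maps defining parabolic Cantor sets. We prove that, apart from explicit exceptions, two such maps have the same Hausdorff dimension spectrum of Lyapunov exponents if and only if they are smoothly shift equivalent. For a prime number of branches they are then $C^\infty$ conjugate. The maps are not assumed to be generic, analytic, or close to each other. The map is recovered from the asymptotic expansion of the pressure at its phase transition.
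\end{abstract}

\maketitle

\section{Introduction}

It is known how to compute the Lyapunov spectrum of an interval map with a parabolic point. In this paper we go in the opposite direction and recover the map from its spectrum. We consider the following maps.

Let $I=[0,1]$ and $\ell\ge2$, and let $g_0,\ldots,g_{\ell-1}\colon I\to I$ be increasing maps with $g_{i-1}(1)\le g_i(0)$. Assume that
\begin{itemize}
\item for $i\ge1$ the map $g_i$ is $C^\infty$ and $0<g_i'<1$ on $I$;
\item $g_0(x)=x-x^{1+s}R(x,x^s)$ for some $s>0$ and some $R\in C^\infty(I^2)$ with $R(0,0)>0$, and $0<g_0'<1$ on $(0,1]$.
\end{itemize}
The map $f$ with inverse branches $g_i$ will be called a \emph{parabolic system}. Its limit set $\Lambda=\bigcup_i g_i(\Lambda)$ is the interval $I$ or a Cantor set. For $\alpha>0$ let
\[
\cL(\alpha)\eqdef\Big\{x\in\Lambda\colon \lim_{n\to\infty}\frac1n\log (f^n)'(x)=\alpha\Big\}.
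\]
The \emph{Lyapunov spectrum} of $f$ is the function $\alpha\mapsto\dim_{\rm H}\cL(\alpha)$, where $\dim_{\rm H}\emptyset=0$. Write $P(t)$ for the topological pressure of $-t\log f'$. Following work of Pollicott and Weiss~\cite{PW99} and Nakaishi~\cite{Nak}, Gelfert and Rams~\cite[Theorem 1]{GR} proved that
\begin{equation}\label{eq:GR}
\dim_{\rm H}\cL(\alpha)=\frac1\alpha\inf_{t\in\bR}\big(P(t)+\alpha t\big)\quad\text{ for }0<\alpha\le\alpha^+,
\end{equation}
where $\alpha^+$ is the largest exponent. The function $P$ is positive to the left of $d_0\eqdef\dim_{\rm H}\Lambda$ and vanishes on $[d_0,\infty)$, see~\cite{Urb,GR}.

Whether multifractal spectra determine the dynamics is the \emph{multifractal rigidity} problem of Barreira, Pesin, and Schmeling~\cite{BPS}. It has been studied for piecewise affine maps and locally constant potentials, which depend on finitely many parameters, and there the answers are mixed~\cite{BPS,PW03,BS,N16,N17}. For uniformly expanding maps there can be no general positive answer, since permuting the branches of a piecewise affine map does not change its spectrum. In the related problem of recovering a smooth expanding circle map from the unmarked set of its multipliers, Drach and Kaloshin~\cite{DK} found counterexamples and proved local rigidity for prevalent maps. We show that one parabolic point forces global rigidity, with no genericity assumption.

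Objects which belong to a second parabolic system $\wt f$ will carry a tilde. We call $f$ and $\wt f$ \emph{$C^\infty$ conjugate} if there is a $C^\infty$ diffeomorphism $H$ between the convex hulls of $\wt\Lambda$ and $\Lambda$ with $H\circ\wt g_i=g_i\circ H$ on $\wt\Lambda$ for all $i$. Borrowing a term from Williams~\cite{Wil}, we call them \emph{smoothly shift equivalent} if there are $N\ge0$ and maps $\pi\colon\Lambda\to\wt\Lambda$ and $\wt\pi\colon\wt\Lambda\to\Lambda$, each given by finitely many increasing $C^1$ diffeomorphisms of intervals, such that outside countable sets
\[
\pi\circ f=\wt f\circ\pi,\qquad \wt\pi\circ\wt f=f\circ\wt\pi,\qquad
\wt\pi\circ\pi=f^N,\qquad \pi\circ\wt\pi=\wt f^N .
\]

There are two exceptional cases. We call $f$ \emph{projective} if, in some smooth coordinate on $(0,1]$, the Schwarzian derivative $\Sch g_i$ of every branch vanishes on $\Lambda\setminus\{0\}$. This can happen only if $s=1$ and $\Sch f(0)=0$ (Remark~\ref{rem:proj}). We call $f$ \emph{resonant} if $1/s$ is not an integer and $(1+1/s)\,d_0\in\{3/2,5/2\}$. For $\Lambda=I$ this means that $s=2$ or $s=2/3$.

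Our main result is the following.

\begin{theorem}\label{thm:1}
Let $f$ be a parabolic system which is neither projective nor resonant, and let $\wt f$ be any parabolic system. The following are equivalent:
\begin{itemize}
\item[(i)] $f$ and $\wt f$ have the same Lyapunov spectrum;
\item[(ii)] $d_0=\wt d_0$, and $P(t)-\wt P(t)=O((d_0-t)^N)$ as $t\uparrow d_0$, for every $N$;
\item[(iii)] $f$ and $\wt f$ are smoothly shift equivalent.
\end{itemize}
If $\ell$ is prime, they hold if and only if $f$ and $\wt f$ are $C^\infty$ conjugate.
\end{theorem}

For two branches and a non-degenerate parabolic point no exceptions remain.

\begin{corollary}\label{cor:1}
Two parabolic systems with $\ell=2$, $s=1$, and $\Lambda=I$ have the same Lyapunov spectrum if and only if they are $C^\infty$ conjugate.
\end{corollary}

The pressure can be computed from periodic orbits. So Theorem~\ref{thm:1} also recovers $f$ from the unordered lists of its multipliers of each period. Examples in Section~\ref{sec:ex} show that projective systems have to be excluded, and that conjugacy can fail if $\ell$ is composite. We do not know if resonant systems are true exceptions (see Remark~\ref{rem:res}).

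The main step is to read off data of individual orbits from the spectrum. Let $\cW$ be the set of finite words in the letters $0,\ldots,\ell-1$ whose first and last letters are non-zero. These words label the orbits homoclinic to the parabolic point. For $w\in\cW$ and $n\ge\lvert w\rvert$, let $M_n(w)$ be the derivative of $f^n$ at the periodic point with itinerary $(w0^{n-\lvert w\rvert})^\infty$.

\begin{theorem}\label{thm:2}
Assume that $f$ is not resonant and that {\rm(ii)} holds. Then $s=\wt s$, $\ell=\wt\ell$, and there is a bijection $w\mapsto w^*$ of $\cW$ such that $\lvert w\rvert-\lvert w^*\rvert$ is bounded and, for every $w$ and $N$,
\[
M_n(w)=\wt M_n(w^*)\,\big(1+O(n^{-N})\big)\quad\text{ as }n\to\infty .
\]
\end{theorem}

The idea is as follows. Near $(d_0,0)$ the graph $\eps=P(t)$ satisfies a formal equation $\eps^{u-1}S(t,\eps)=1$. Here $u$ is linear in $(t,\eps)$, and $S$ is a sum over homoclinic orbits, analogous to the scattering matrix of a surface with a cusp. One curve does not determine a function of two variables. However, the expansion of this curve contains $\log\eps$, whereas $S$ does not, and the logarithm serves as the missing variable. Once $S$ is known, we continue it to large $t$, where the homoclinic orbits can be separated.

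Several of our tools are known. The leading behavior of $P$ at $d_0$ was studied in~\cite{PS,Sar}. Fatou coordinates and Euler-Maclaurin summation were applied to parabolic transfer operators in~\cite{Rugh,Wor}. Periodic orbits which shadow a homoclinic orbit are used for rigidity in~\cite{DKL,JX}, and the blow-up in Proposition~\ref{prop:H} adapts an argument of Shub and Sullivan~\cite{SS}.

The paper is organized as follows. Section~\ref{sec:pre} contains examples and standard facts. In Section~\ref{sec:exp} we expand the pressure and show that the expansion determines $S$. Theorem~\ref{thm:2} is proved in Section~\ref{sec:hom}. In Section~\ref{sec:rec} we locate the homoclinic points and prove Theorem~\ref{thm:1} and Corollary~\ref{cor:1}.

\section{Preliminaries}\label{sec:pre}

\subsection{Examples}\label{sec:ex}

For a word $w=i_1\ldots i_n$ we write $g_w\eqdef g_{i_1}\circ\cdots\circ g_{i_n}$. We first check that projective systems are rare.

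\begin{remark}\label{rem:proj}
Let $f$ be projective with respect to a coordinate $h$, so that $\Sch(h\circ g_i)=\Sch h$ on $\Lambda\setminus\{0\}$. The function $q=\Sch(h\circ g_1)$ is smooth on $I$, and hence
$\Sch g_0=q-(q\circ g_0)(g_0')^2=O(x^s)$ on $\Lambda\setminus\{0\}$. If $s\ne1$ then $\lvert\Sch g_0\rvert\asymp x^{s-2}$ near $0$. So $s=1$ and $\Sch g_0(0)=0$.
\end{remark}

\begin{example}[Manneville-Pomeau maps]
The map $x\mapsto x+x^{1+s}\bmod 1$ is a parabolic system with $\ell=2$, and it is never projective. For $s\notin\{2/3,2\}$, every parabolic system with the same Lyapunov spectrum is therefore $C^\infty$ conjugate to it.
\end{example}

\begin{example}[compositions]
Let $\pi$ and $\wt\pi$ be parabolic systems with $\ell=2$, $s=1$, and $\Lambda=I$. Then $\wt\pi\circ\pi$ and $\pi\circ\wt\pi$ are smoothly shift equivalent systems with four branches. Passing from one to the other exchanges the multipliers of the two middle fixed points. If these differ, the systems are not $C^\infty$ conjugate.
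\end{example}

\begin{example}[projective systems]
In the coordinate $1/x-1\in[0,\infty]$ consider the M\"obius maps
\[
U=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad
V=\begin{pmatrix}2&1\\3&2\end{pmatrix},\quad
W=\begin{pmatrix}5&2\\7&3\end{pmatrix},\quad
W'=\begin{pmatrix}3&2\\7&5\end{pmatrix}.
\]
The ordered triples $(U,W,V)$ and $(U,V,W')$ are the inverse branches of two parabolic systems. Exchanging the diagonal entries of a matrix reverses products and preserves traces. So both systems have the same multipliers in each period, and hence the same Lyapunov spectrum. They are not $C^\infty$ conjugate, because $V$ and $W$ have different traces.
\end{example}

\subsection{The Fatou coordinate}

Put
\[
\kappa\eqdef1+\frac1s,\qquad \Delta\eqdef\Big\{j+\frac ks\colon j,k=0,1,2,\ldots\Big\}.
\]
All asymptotic expansions in a space variable below may be differentiated term by term. The next lemma is classical (compare~\cite{Sze}). We need to know exactly where logarithms occur.

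\begin{lemma}\label{lem:fatou}
There is a decreasing $C^\infty$ diffeomorphism $\Phi\colon(0,1]\to[0,\infty)$ with $\Phi\circ g_0=\Phi+1$, and there is $\rho\in\bR$, with the following property. If for large $\sigma$ we define $y$ by $\sigma=y+\rho\log y$, then $\Psi\eqdef\Phi^{-1}$ has an expansion
\[
\Psi(\sigma)\sim y^{-1/s}\sum_{\nu\in\Delta}a_\nu y^{-\nu},\qquad a_0>0 .
\]
\end{lemma}

\begin{proof}
The operator $\varphi\mapsto\varphi\circ g_0-\varphi$ sends $x^{s(\nu-1)}$ to $s(1-\nu)R(0,0)x^{s\nu}$, and $\log x$ to $-R(0,0)x^s$, up to higher powers with exponents in $s\Delta$. So the equation has a formal solution
\[
x^{-s}\sum_{\nu\in\Delta}\beta_\nu x^{s\nu}-s\rho\log x,\qquad\beta_0>0 .
\]
By Borel's lemma this is the expansion of a smooth function $\Phi_0$ on $(0,1]$, and $\varphi=\Phi_0\circ g_0-\Phi_0-1$ is flat at $0$. In the coordinate $\Phi_0$ near $0$, the map $g_0$ is the unit translation plus a term which decays rapidly with all its derivatives. Its iterates therefore have uniformly bounded derivatives of each order. Hence $\sum_{n\ge0}\varphi\circ g_0^n$ is smooth on $(0,1]$ and flat at $0$. Adding this sum and a constant to $\Phi_0$, we get a solution $\Phi$ with $\Phi(1)=0$. We have $\Phi'<0$ near $0$, and so everywhere by the equation.

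Put $y=x^{-s}Y$. Then $\log x$ cancels from the relation $y+\rho\log y=\Phi(x)$, and $Y+\rho x^s\log Y$ has an expansion in the powers $x^{s\nu}$. So does $Y$. Inverting gives the expansion of $\Psi$.
\end{proof}

\begin{lemma}\label{lem:dist}
For every $k\ge1$, the $k$th derivative of $\log g_w'$ is bounded on $I$ uniformly in $w\in\cW$. Moreover, there is $\lambda_0<1$ such that for every word $w=0^{n_1}i_1\ldots0^{n_k}i_k$ with non-zero letters $i_j$ we have
\begin{equation}\label{eq:size}
g_w'\le\lambda_0^k\prod_{j=1}^k\min\{1,C(1+n_j)^{-\kappa}\}\le C'\lvert w\rvert^{-\kappa}.
\end{equation}
\end{lemma}

\begin{proof}
On $J=[g_0(1),1]$ we have $g_0^n=\Psi(\Phi+n)$. By Lemma~\ref{lem:fatou}, $\lvert\Psi'(\sigma)\rvert\asymp(1+\sigma)^{-\kappa}$, and all derivatives of $\log\lvert\Psi'\rvert$ are bounded. So the maps $g_i\circ g_0^n\colon J\to J$, $i\ge1$, contract by the factor $\lambda_0=\max_{i\ge1}\max g_i'$ and have uniformly bounded distortion of each order. The first claim follows by the usual summation of geometric series. The first inequality in~\eqref{eq:size} is the chain rule. The second holds because $\max_j(1+n_j)\ge\lvert w\rvert/k$.
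\end{proof}

Let $\gamma_w\eqdef\Phi\circ g_w\circ\Psi$, so that $\gamma_0(\sigma)=\sigma+1$. For $w\in\cW$, the function $\gamma_w$ is a smooth function of $\Psi(\sigma)\in I$. It maps $[0,\infty)$ into $[0,1]$ and increases to the limit
\[
p_w\eqdef\Phi(g_w(0)).
\]
By the two lemmas, as $\sigma\to\infty$ we have
\begin{equation}\label{eq:gexp}
\log\gamma_w'(\sigma)\sim\log c_w-\kappa\log\sigma+\sum_{\nu\in\Delta\setminus\{0\}}\ \sum_{0\le k\le\nu}e_{\nu,k}(w)\,\sigma^{-\nu}\log^k\sigma,
\end{equation}
where $c_w\asymp g_w'(0)$ and each coefficient $e_{\nu,k}(w)$ is bounded in $w$. We write $e_w\eqdef e_{1,0}(w)$ for the coefficient of $\sigma^{-1}$. Note that replacing $\sigma$ by $\sigma+b$ changes this coefficient to $e_w-\kappa b$.

\subsection{Topological pressure}\label{sec:press}

For $\kappa t>1$ and $\eps\ge0$, the induced transfer operator acts on functions on $[0,1]$ by
\[
\cT_{t,\eps}\varphi(z)\eqdef\sum_{n\ge0}e^{-\eps(n+1)}\cK_t\varphi(z+n),\qquad
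\cK_t\varphi(\sigma)\eqdef\sum_{i\ge1}\gamma_i'(\sigma)^t\varphi(\gamma_i(\sigma)).
\]
Up to a smooth change of coordinate, it belongs to a uniformly contracting system with summable weights and bounded distortion. We use the following standard facts about such operators (see~\cite{Rue,MU}). On each space $C^k[0,1]$, $k\ge1$, the operator depends analytically on $t$. It has a simple leading eigenvalue $\lambda(t,\eps)$, with a positive smooth eigenfunction and a positive eigenmeasure, and the rest of the spectrum lies in a smaller disc. The eigenvalue is continuous, it is strictly decreasing in $\eps$, and $\partial_t\log\lambda\le\log\lambda_0<0$.

For $\eps>0$, the sum of $e^{-\eps\lvert w\rvert}g_w'(1)^t$ over all words converges if and only if $\lambda(t,\eps)<1$. Also $\lambda(t,0)\to\infty$ as $\kappa t\downarrow1$. It follows that
\[
u_0\eqdef\kappa d_0>1,\qquad \lambda(d_0,0)=1,\qquad\lambda(t(\eps),\eps)=1\ \text{ for small }\eps>0,
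\]
where $t(\eps)$ denotes the inverse function of $P|(-\infty,d_0]$. Moreover, $\sum_{w\in\cW}c_w^t<\infty$ for $t>d_0$.

\section{The pressure near the phase transition}\label{sec:exp}

\subsection{The asymptotic expansion}

Put $L\eqdef\log(1/\eps)$. Let $\bA$ be the ring of formal series $\sum_\nu\eps^\nu q_\nu(L)$, where the $q_\nu$ are real polynomials and the exponents $\nu\ge0$ have no finite accumulation point. It is an integral domain. We write $\ord$ for the least exponent in a series. The derivative $\partial_L$, taken with $\eps$ fixed, is a derivation of $\bA$.

We will use
\[
u\eqdef\kappa t+\rho\eps
\]
as an independent variable in place of $t$. Analytic functions of $t$ then become power series in $\eps$ with coefficients analytic in $u$. We put $\omega\eqdef u-u_0$.

\begin{lemma}\label{lem:laplace}
Let $F_t$ be continuous functions on $[1,\infty)$ which depend analytically on $t$ and satisfy
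$F_t\,\frac{d\sigma}{dy}\sim\sum_{\nu\in\Delta}b_\nu(t)\,y^{-\kappa t-\nu}$, locally uniformly for complex $t$. Then for $u>1$ and $\eps\downarrow0$
\[
\int_1^\infty e^{-\eps\sigma}F_t\,d\sigma\sim A_F+\eps^{u-1}B_F,\qquad
B_F=\sum_{\nu\in\Delta}b_\nu(t)\,\Gamma(1-u-\nu)\,\eps^\nu,
\]
where $A_F$ is a series in integer powers of $\eps$. Each coefficient of $A_F$ and $B_F$ is meromorphic in $u$, with at most simple poles, located where $u+\nu\in\bN$ for some $\nu\in\Delta$. At $u_0$ we have $\Res A_F=-\eps^{u_0-1}\Res B_F$. Each truncation of the expansion holds locally uniformly away from its poles. Written in the form
\[
(A_F+\eps^{u_0-1}B_F)+\eps^{u_0-1}(\omega B_F)\,\frac{e^{-\omega L}-1}{\omega},
\]
the expansion also holds uniformly for $\lvert\omega\rvert\le1/L$.
\end{lemma}

\begin{proof}
We have $e^{-\eps\sigma}=e^{-\eps y}y^{-\rho\eps}$. Fix $M\in\bN$ and subtract from $F_t\,d\sigma/dy$ the terms with $\nu\le M$. The remainder is $O(y^{-\kappa t-M})$, so its integral is a polynomial in $\eps$, with coefficients analytic in $t$, plus $O(\eps^M)$. The same is true of integrals over bounded intervals. Each subtracted term gives, with $p=u+\nu$, the exponential integral
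\begin{equation}\label{eq:Ep}
\int_1^\infty e^{-\eps y}y^{-p}\,dy=\Gamma(1-p)\,\eps^{p-1}+\sum_{j\ge0}\frac{(-\eps)^j}{j!\,(p-1-j)} .
\end{equation}
This function is entire in $p$, so the poles on the right cancel. All claims follow, since $(e^{-\omega L}-1)/\omega=O(L)$ for $\lvert\omega\rvert\le1/L$.
\end{proof}

We call $\eps^{u-1}B_F$ the \emph{singular part} of the integral. By Lemma~\ref{lem:fatou}, the lemma applies to $F_t=\cK_t\varphi$ for smooth $\varphi$, and each $b_\nu$ is then a continuous linear functional of $\varphi\in C^k[0,1]$ for some $k$. Let
\[
\cI\varphi\eqdef e^{-\eps}\int_1^\infty e^{-\eps\sigma}\cK_t\varphi\,d\sigma,\qquad
\cR\varphi(z)\eqdef\cT_{t,\eps}\varphi(z)-e^{\eps z}\,\cI\varphi .
\]
The next lemma says that the singularity of $\cT_{t,\eps}$ at $\eps=0$ has rank one.

\begin{lemma}\label{lem:EM}
For smooth $\varphi$ we have $\cR\varphi\sim\sum_{j\ge0}\eps^j\cR_j(t)\varphi$ in every $C^k$ norm, locally uniformly in $t$. For all $j$ and $k$, $\cR_j(t)$ is a bounded operator from some $C^{k'}$ to $C^k$ which is analytic in $t$.
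\end{lemma}

\begin{proof}
Let $F=\cK_t\varphi$ and $G=e^{-\eps\sigma}F$. Then
\[
\cR\varphi(z)=e^{\eps(z-1)}\Big(\sum_{n\ge0}G(z+n)-\int_1^\infty G\Big).
\]
By the Euler-Maclaurin formula, the bracket is the sum of $\int_z^1G$, a fixed linear combination of derivatives of $G$ at $z$, and $\int_0^\infty\Pi(\sigma)G^{(2M)}(z+\sigma)\,d\sigma$, where $\Pi$ is bounded. The first two are analytic in $\eps$. The function $G^{(2M)}$ is a combination of the terms $\eps^{2M-j}e^{-\eps\sigma}F^{(j)}$, and $F^{(j)}=O((1+\sigma)^{-\kappa t-j})$. The terms with $j\le M$ contribute $O(\eps^M)$. The others contribute a polynomial in $\eps$ plus $O(\eps^M)$. The same estimates apply to the derivatives in $z$.
\end{proof}

For every $t\ge d_0$ and $k\ge1$, the operator
\begin{equation}\label{eq:border}
(h,\xi)\mapsto\big((1-\cT_{t,0})h-\xi,\ h(0)\big)
\end{equation}
is invertible on $C^k[0,1]\times\bR$. For $t>d_0$ this holds because $(1-\cT_{t,0})^{-1}1>0$. For $t=d_0$ it holds because $1$ is a simple isolated eigenvalue with positive eigenfunction and eigenmeasure. Now $\cR_0$ and $\cT_{t,0}$ differ by an operator with values in the constants. So we can solve
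\[
(1-\cR)h=\xi e^{\eps z},\qquad h(0)=1,
\]
order by order in formal series $h=\sum_jh_j\eps^j$ and $\xi=\sum_j\xi_j\eps^j$. The coefficients are real-analytic in $t$ at all points of $[d_0,\infty)$, in each $C^k$ norm, and $h_0>0$. Lemma~\ref{lem:laplace} gives
\begin{equation}\label{eq:quasi}
(1-\cT_{t,\eps})h\sim(\xi-\cI h)\,e^{\eps z}\sim(A-\eps^{u-1}B)\,e^{\eps z},
\end{equation}
where $A=\sum_{j\ge0}A_j(u)\eps^j$, $B=\sum_{\nu\in\Delta}B_\nu(u)\eps^\nu$, and $\eps^{u-1}B$ is the singular part of $\cI h$. We define the \emph{scattering series}
\[
S\eqdef B/A=\sum_{\nu\in\Delta}S_\nu(u)\,\eps^\nu .
\]
Each of its coefficients is meromorphic near $[u_0,\infty)$.

We need the leading terms. We have $(1-\cT_{t,0})h_0=A_0$. Integrating against the eigenmeasure, we see that $A_0$ is $1-\lambda(t,0)$ times a positive function. So $A_0$ has a simple zero at $u_0$ and is positive for $u>u_0$. Since $h_0>0$, the function $B_0$ is $\Gamma(1-u)$ times a positive analytic function. Hence
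\begin{equation}\label{eq:S0}
\text{on $[u_0,\infty)$, $S_0$ has no zeros, and its poles are $u_0$ and the integers.}
\end{equation}
Near $u_0$ we separate the polar parts. By Lemma~\ref{lem:laplace},
\[
A=A^\circ+\frac r\omega,\qquad B=B^\circ+\eps^{1-u_0}\frac r\omega,
\]
where $A^\circ$ and $B^\circ$ have no pole at $\omega=0$, and $r\in\bR[[\eps]]$ satisfies $\ord r\ge u_0-1$.

\begin{proposition}\label{prop:T}
The function $t(\eps)-d_0$ has an asymptotic expansion $T\in\bA$ with $\ord T>0$. The series $\Omega\eqdef\kappa T+\rho\eps$ satisfies
\begin{equation}\label{eq:curve}
A^\circ(\Omega)-\eps^{u_0-1}B^\circ(\Omega)=\big(\eps^{u_0-1}\Omega B^\circ(\Omega)+r\big)\,\frac{e^{-\Omega L}-1}{\Omega},
\end{equation}
where $\Omega$ is substituted for $\omega$ in the Taylor series.
\end{proposition}

\begin{proof}
Equation~\eqref{eq:curve} is the equation $A=\eps^{u-1}B$, written as in Lemma~\ref{lem:laplace}. It has the form $A_0(u_0+\Omega)=$ terms which carry a positive power of $\eps$. Since $A_0$ has a simple zero, successive approximation gives a unique solution $\Omega\in\bA$ of positive order.

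Fix $M$, and truncate $\Omega$ and $h$ at a sufficiently high order. By~\eqref{eq:quasi} we obtain $t_M(\eps)$ and a positive function $\widehat h$ with $\cT_{t_M(\eps),\eps}\widehat h=(1+O(\eps^M))\widehat h$. As the operator is positive, $\lambda(t_M(\eps),\eps)=1+O(\eps^M)$. The bound on $\partial_t\log\lambda$ gives $t(\eps)-t_M(\eps)=O(\eps^M)$.
\end{proof}

\subsection{Logarithmic terms}

\begin{proposition}\label{prop:log}
If $f$ is not resonant, then $\partial_LT\ne0$.
\end{proposition}

\begin{proof}
Suppose that $\Omega$ does not contain $L$. The coefficients of $L^0$ and $L^1$ in~\eqref{eq:curve} give
\begin{equation}\label{eq:nolog}
A^\circ(\Omega)=\eps^{u_0-1}B^\circ(\Omega),\qquad r=-\eps^{u_0-1}\Omega B^\circ(\Omega).
\end{equation}
By the second identity $\ord r>u_0-1$, so $B_0$ has no pole at $u_0$. Hence $u_0\notin\bN$ and $\ord B^\circ(\Omega)=0$.

The series $A^\circ\in\bR[[\omega,\eps]]$ is a unit times $\omega-\omega_0$, for some $\omega_0\in\eps\bR[[\eps]]$. By the first identity, $\ord(\Omega-\omega_0)=u_0-1$. So $\Omega\neq0$, and $\ord\Omega$ is an integer or equals $u_0-1$. By the second identity, $r\ne0$ and $u_0-1+\ord\Omega=\ord r$ is an integer. We conclude that $\ord\Omega=u_0-1<\ord\omega_0$ and that $2u_0$ is an odd integer. Since $r\ne0$, we have $u_0+\nu\in\bN$ for some $\nu\in\Delta$, and so $1/s\notin\bN$.

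It remains to exclude $u_0>3$, which we do by showing that a variance would vanish. Suppose that $u_0>3$ and take $\omega=0$, that is, $t=d_0-\rho\eps/\kappa$. The right hand side of~\eqref{eq:quasi} is then $O(\eps^{u_0-1}L)$. So a truncation $\widehat h$ of $h$ satisfies $\cT_{t,\eps}\widehat h=(1+o(\eps^2))\widehat h$. Let $h_*$ and $m_*$ be the eigenfunction and eigenmeasure of $\cT_{d_0,0}$, with $h_*(0)=1$ and $m_*(h_*)=1$. Choose a point $z$ and a word $v=i0^n$, $i\ge1$, at random with the distribution $\gamma_v'(z)^{d_0}h_*(\gamma_v(z))\,dm_*(z)$. Then $z$ and $\gamma_v(z)$ both have the law $h_*m_*$. Put
\[
\psi\eqdef-\frac\rho\kappa\log\gamma_v'(z)-(n+1),\qquad
Z\eqdef\eps\psi+\log\frac{\widehat h}{h_*}(\gamma_v(z))-\log\frac{\widehat h}{h_*}(z).
\]
Then $\mathbb E\,e^Z=1+o(\eps^2)$ and $\mathbb E\,Z=\eps\,\mathbb E\,\psi$. The variable $\psi$ is integrable and bounded above, and $Z/\eps-\psi$ converges uniformly to a bounded variable $\psi_1$. Dominated convergence gives $\mathbb E\,\psi=0$, and hence $\mathbb E(e^Z-1-Z)=o(\eps^2)$. By Fatou's lemma, $\psi+\psi_1=0$ almost surely. This is impossible, as $\psi\to-\infty$ when $n\to\infty$. So $u_0\in\{3/2,5/2\}$, and $f$ is resonant.
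\end{proof}

\begin{remark}\label{rem:res}
Non-resonance is used nowhere else. Theorems~\ref{thm:1} and~\ref{thm:2} therefore extend to every resonant system for which the expansion of $t(\eps)$ contains at least one logarithm.
\end{remark}

\subsection{Recovering the scattering series}

\begin{proposition}\label{prop:S}
If $f$ is not resonant and {\rm(ii)} holds, then $\kappa=\wt\kappa$, $\rho=\wt\rho$, and $S=\wt S$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:T} and (ii), we have $\wt P(t(\eps))=\eps+O(\eps^N)$ for all $N$. The function $\wt t$ is convex, so its slope at $\eps$ is $O(1/\eps)$. Hence $t(\eps)-\wt t(\eps)=O(\eps^{N-1})$ for all $N$, that is, $T=\wt T$.

Let $\bB$ be the ring of series $\sum_\nu\eps^\nu q_\nu(\delta)$ with $q_\nu\in\bR[[\delta]]$ and with exponents as in $\bA$. Here $\delta$ stands for $t-d_0$, and a prime will denote $\partial_\delta$. The substitution $\delta\mapsto T$ is a homomorphism $\bB\to\bA$, and $\partial_L(C(T))=C'(T)\,\partial_LT$.

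We claim that this homomorphism is injective. If $C(T)=0$, then Proposition~\ref{prop:log} gives $C^{(k)}(T)=0$ for all $k$. But if $C\ne0$ has the lowest term $\eps^\nu q_\nu$, and $q_\nu^{(k)}(0)\ne0$, then $\ord C^{(k)}(T)=\nu$. This proves the claim. So the substitution extends to the fields of fractions.

Putting $\omega=\kappa\delta+\rho\eps$, we regard $S=(\omega B)/(\omega A)$ as a fraction over $\bB$. Multiplying~\eqref{eq:curve} by $\Omega$ and rearranging, we obtain
\begin{equation}\label{eq:ST}
S(T)=\eps^{1-u_0}e^{(\kappa T+\rho\eps)L}.
\end{equation}
Let $Q\eqdef S'/(\kappa S)$ and $a\eqdef\rho/\kappa$. Taking the logarithmic derivative of~\eqref{eq:ST} with respect to $L$, for both systems, we get
\begin{equation}\label{eq:Q}
(Q(T)-L)\,\partial_LT=T+a\eps,\qquad(\wt Q(T)-L)\,\partial_LT=T+\wt a\eps .
\end{equation}
Every fraction over $\bB$ can be expanded in real powers of $\eps$, with Laurent series in $\delta$ as coefficients. The coefficient of $\eps^0$ in $Q$ is the Laurent series at $d_0$ of the meromorphic function $Q_0(t)\eqdef\kappa^{-1}\partial_t\log S_0(\kappa t)$.

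Suppose that $a\ne\wt a$. Eliminating $\partial_LT$ from~\eqref{eq:Q} gives $L=V(T)$, where
\[
V\eqdef\frac{(\delta+\wt a\eps)Q-(\delta+a\eps)\wt Q}{(\wt a-a)\eps}.
\]
Then $V'(T)\,\partial_LT=1$, and~\eqref{eq:Q} and injectivity give $Q=((\delta+a\eps)V)'$. So $Q_0$ has residue zero at $d_0$, contrary to~\eqref{eq:S0}.

Hence $a=\wt a$, and~\eqref{eq:Q} gives $Q=\wt Q$. By analytic continuation, $Q_0=\wt Q_0$ on $(d_0,\infty)$. By~\eqref{eq:S0}, the poles of $Q_0$ there are the multiples of $1/\kappa$. So $\kappa=\wt\kappa$, and then $\rho=\wt\rho$. Now~\eqref{eq:ST} gives $S(T)=\wt S(T)$, so $S=\wt S$ as fractions over $\bB$. Thus $S_\nu$ and $\wt S_\nu$ have the same Laurent series at $u_0$, and they agree on $[u_0,\infty)$.
\end{proof}

\section{Homoclinic orbits}\label{sec:hom}

From now on we write $F\doteq G$ if two functions have the same asymptotic expansion at infinity. For $w\in\cW$ and large $\tau$, define $\sigma_w(\tau)$ and $m_w(\tau)$ by
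\[
\tau=\sigma_w+\lvert w\rvert-\gamma_w(\sigma_w),\qquad m_w(\tau)\eqdef\gamma_w'(\sigma_w(\tau)).
\]
For a large integer $n$, the point $\gamma_w(\sigma_w(n))$ is fixed by $z\mapsto\gamma_w(z+n-\lvert w\rvert)$. Therefore
\begin{equation}\label{eq:mult}
m_w(n)=1/M_n(w).
\end{equation}
By~\eqref{eq:gexp} there is an expansion
\begin{equation}\label{eq:mexp}
\frac{m_w(\tau)^t}{1-m_w(\tau)}\sim c_w^t\sum_{\nu\in\Delta}\ \sum_{0\le k\le\nu}q_{\nu,k}^w(t)\,\tau^{-\kappa t-\nu}\log^k\tau .
\end{equation}
For fixed $\nu$ and $k$, the $q^w_{\nu,k}$ are polynomials of bounded degree whose coefficients grow at most polynomially in $\lvert w\rvert$. Recall from~\eqref{eq:size} that $\lvert w\rvert\le Cc_w^{-1/\kappa}$. So sums over $\cW$ of $c_w^t$ times a power of $\lvert w\rvert$ converge for large $t$, and only finitely many $c_w$ exceed a given positive number.

\begin{lemma}\label{lem:dir}
Under the assumptions of Proposition~\ref{prop:S}, for all $\nu$ and $k$ and all sufficiently large $t$ we have
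\[
\sum_{w\in\cW}c_w^t\,q^w_{\nu,k}(t)=\sum_{v\in\wt\cW}\wt c_v^{\,t}\,\wt q^{\,v}_{\nu,k}(t).
\]
\end{lemma}

\begin{proof}
Fix an integer $M>\nu$, and then a large $t$. By continuity we may assume that $\kappa t+\Delta$ contains no integer. By~\eqref{eq:quasi} we have $(1-\cT_{t,\eps})h\equiv Ae^{\eps z}$ modulo $\eps^M$. Since $\lambda(t,0)<1$, it follows that
\[
h/A\equiv\sum_{j\ge0}\cT_{t,\eps}^j\,e^{\eps z}\pmod{\eps^M}.
\]
The right hand side is a sum over words. For large $t$, its Taylor coefficients up to order $M$ may be computed word by word, with convergence in every $C^k$ norm by Lemma~\ref{lem:dist}. We apply $\cI$ and take the singular part. Modulo $\eps^{\kappa t-1+M}$, this shows that $\eps^{u-1}S$ is the sum over $w\in\cW$ of the singular parts of
\[
\int_1^\infty e^{-\eps(\sigma+\lvert w\rvert-\gamma_w(\sigma))}\,\gamma_w'(\sigma)^t\,d\sigma .
\]
Since $d\tau=(1-m_w)\,d\sigma$, this integral equals, up to an analytic function of $\eps$, the Laplace transform of the left hand side of~\eqref{eq:mexp} over a neighborhood of infinity. By~\eqref{eq:Ep}, a term $\tau^{-p}\log^k\tau$ contributes $(-\partial_p)^k\big(\Gamma(1-p)\eps^{p-1}\big)$ to the singular part. For $p\notin\bZ$ this is $\eps^{p-1}$ times a polynomial in $L$ of degree exactly $k$. These contributions are linearly independent, so $\eps^{u-1}S$ determines the sums in the statement. Now apply Proposition~\ref{prop:S}.
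\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
We have $s=\wt s$ by Proposition~\ref{prop:S}. We claim that for every $c>0$ and all $\nu$ and $k$
\[
\sum_{c_w=c}q^w_{\nu,k}=\sum_{\wt c_v=c}\wt q^{\,v}_{\nu,k}
\]
as polynomials. Otherwise, the largest $c$ for which this fails would dominate the identity of Lemma~\ref{lem:dir} as $t\to\infty$. Hence
\[
\sum_{c_w=c}\frac{m_w^t}{1-m_w}\doteq\sum_{\wt c_v=c}\frac{\wt m_v^t}{1-\wt m_v}\qquad\text{for }t=0,1,2,\ldots
\]
These are finite sums, and the expansions lie in an integral domain. By the Vandermonde determinant, each expansion occurs equally often among the $m_w$ and among the $\wt m_v$. So there is a bijection $w\mapsto w^*$ from $\cW$ to $\wt\cW$ with $m_w\doteq\wt m_{w^*}$. By~\eqref{eq:mult}, this gives the assertion on multipliers.

Since $\sigma_w'=1/(1-m_w)$, the derivative of $\wt\sigma_{w^*}-\sigma_w$ decays faster than any power. The limit of this difference is
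\[
b(w)\eqdef(\lvert w\rvert-p_w)-(\lvert w^*\rvert-\wt p_{w^*}).
\]
It follows that
\begin{equation}\label{eq:match}
\gamma_w'(\sigma)\doteq\wt\gamma_{w^*}'(\sigma+b(w)).
\end{equation}
Comparing coefficients in~\eqref{eq:gexp}, we get $e_w=\wt e_{w^*}-\kappa b(w)$. So $b(w)$ is bounded, and hence so is $\lvert w\rvert-\lvert w^*\rvert$. Counting the words of length at most $N$, we obtain $\ell=\wt\ell$.
\end{proof}

\section{Reconstruction of the map}\label{sec:rec}

In the next two subsections, $f$ is neither resonant nor projective, and (ii) holds.

\subsection{The position of homoclinic points}

Relation~\eqref{eq:match} determines $\gamma_w$ at infinity only up to conjugation by a translation, so it does not locate $p_w$. To locate it we use orbits which make two excursions from the parabolic point. Call $w\in\cW$ a \emph{M\"obius word} if $\Sch\gamma_w\doteq0$.

\begin{proposition}\label{prop:pos}
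There are a finite set $\Xi\subset\bR$ and a constant $C$ with the following property. For every non-M\"obius word $w\in\cW$ there is $v\in\cW$ with
\[
\wt p_v-p_w\in\Xi\quad\text{ and }\quad\lvert v\rvert\le\lvert w\rvert+C .
\]
\end{proposition}

\begin{proof}
Fix $w$ and let $w_n=10^nw$. The word $w_n^*$ has length $n+O(1)$, and $\wt c_{w_n^*}=c_{w_n}=\gamma_1'(n+p_w)\,c_w\asymp n^{-\kappa}$. Apply~\eqref{eq:size} to $w_n^*$. If this word has $k$ non-zero letters, then its longest run of zeros contributes a factor $O(k^\kappa n^{-\kappa})$. So $k$ and the lengths of all other runs stay bounded as $n\to\infty$. Along a subsequence we therefore have
\[
w_n^*=v_0\,0^{n+j}\,v\quad\text{ and }\quad b_n\eqdef b(w_n)\to b,
\]
with fixed $v_0,v\in\cW$ and $j\in\bZ$. For each such $n$, relation~\eqref{eq:match} reads
\begin{equation}\label{eq:two}
\gamma_1'\big(n+\gamma_w(\sigma)\big)\,\gamma_w'(\sigma)\doteq
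\wt\gamma_{v_0}'\big(n+j+\wt\gamma_v(\sigma+b_n)\big)\,\wt\gamma_v'(\sigma+b_n).
\end{equation}
The leading coefficients give $\gamma_1'(n+p_w)\,c_w=\wt\gamma_{v_0}'(n+j+\wt p_v)\,\wt c_v$. This holds for infinitely many $n$, so both sides have the same expansion in $n$. In particular,
\begin{equation}\label{eq:lead}
c_1c_w=\wt c_{v_0}\wt c_v,\qquad e_1-\kappa p_w=\wt e_{v_0}-\kappa(j+\wt p_v).
\end{equation}

We claim that $\wt c_v=c_w$. Put $E\eqdef\log(\gamma_w'/c_w)$ and $\eta\eqdef p_w-\gamma_w$, and define $\wt E$ and $\wt\eta$ from $\wt\gamma_v$ in the same way. Divide~\eqref{eq:two} by its leading coefficient and take logarithms. Near $n$, the first derivatives of $\log\gamma_1'$ and $\log\wt\gamma_{v_0}'$ are $-\kappa/n+o(1/n)$, and the higher derivatives are $O(n^{-2})$. Taylor's formula gives
\[
E(\sigma)+\frac\kappa n\,\eta(\sigma)\doteq\wt E(\sigma+b_n)+\frac\kappa n\,\wt\eta(\sigma+b_n)+o(1/n),
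\]
where $o(1/n)$ refers to each coefficient of the expansion in $\sigma$. Letting $n\to\infty$, we get $E(\sigma)\doteq\wt E(\sigma+b)$, and so $\wt\eta(\sigma+b)\doteq(\wt c_v/c_w)\,\eta(\sigma)$. Therefore
\[
n\big(E(\sigma+b_n-b)-E(\sigma)\big)\doteq\kappa\Big(1-\frac{\wt c_v}{c_w}\Big)\eta(\sigma)+o(1).
\]
The coefficient of $\sigma^{-1}$ shows that $n(b_n-b)$ tends to a finite limit $\zeta$. Hence $\zeta E'\doteq\kappa(1-\wt c_v/c_w)\,\eta$. If $\wt c_v\ne c_w$, then $E'\doteq\beta\eta$ for a constant $\beta$. As $E'=\eta''/\eta'$, integration gives $\eta'\doteq\beta\eta^2/2$. Then $\Sch\gamma_w=E''-(E')^2/2\doteq0$, contrary to our assumption. The claim is proved.

Now~\eqref{eq:lead} gives $\wt c_{v_0}=c_1$. So $v_0$ lies in a finite set which does not depend on $w$, and by~\eqref{eq:lead} so does $j+\wt p_v-p_w$. Since $p_w,\wt p_v\in[0,1]$, the integer $j$ is bounded, and $\wt p_v-p_w$ lies in a finite set. Finally,
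$\lvert v\rvert-\lvert w\rvert=\lvert w_n^*\rvert-\lvert w_n\rvert+1-\lvert v_0\rvert-j$
is bounded by Theorem~\ref{thm:2}.
\end{proof}

\begin{lemma}\label{lem:many}
There is $c>0$ such that, for large $N$, at least $c\,\ell^N$ words in $\cW$ of length at most $N$ are not M\"obius.
\end{lemma}

\begin{proof}
As $f$ is not projective, there is $i\ge1$ such that $\Sch\gamma_i\ne0$ at some point of $\Phi(\Lambda\setminus\{0\})$. So there are $k\ge0$ and $w_0\in\cW$ such that $\Sch\gamma_i$ has no zero on $\Phi(g_{0^kw_0}(I))$. For every $w\in\cW$ which begins with $w_0$, the function
\[
\Sch\gamma_{i0^kw}-\Sch\gamma_w=(\Sch\gamma_i)(k+\gamma_w)\cdot(\gamma_w')^2
\]
has size $\asymp\sigma^{-2\kappa}$. So $w$ and $i0^kw$ are not both M\"obius.
\end{proof}

\subsection{The measure of maximal entropy}

Let $\mu$ be the image on $\Lambda$ of the uniform Bernoulli measure, so that $\mu(g_w(E))=\ell^{-\lvert w\rvert}\mu(E)$. It has no atoms, and its support is $\Lambda$. Let $\theta(x)\eqdef\mu([0,x])$. On $\Lambda$ we have $\theta\circ f=\ell\theta\bmod1$, and $\theta$ is injective there outside a countable set. It maps the set
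\[
X\eqdef\{g_w(0)\colon w\text{ a finite word}\}
\]
bijectively onto $\bZ[1/\ell]\cap[0,1)$.

\begin{proposition}\label{prop:H}
There are $k>0$ and a $C^\infty$ map $H\colon I\to I$ with $H'>0$ such that $\mu(H(E))=k\,\wt\mu(E)$ for every interval $E\subset I$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:pos} and Lemma~\ref{lem:many}, there are $b\in\Xi$ and $c'>0$ with the following property. For infinitely many $N$, at least $c'\ell^N$ words $w\in\cW$ with $\lvert w\rvert\le N$ satisfy $p_w+b=\wt p_v$ for some $v\in\cW$ with $\lvert v\rvert\le N+C$. Give mass $\ell^{-N}$ to each of these points $p_w$, and let $\mu_0\neq0$ be a weak limit. The points $p_w$ are distinct, and the points $g_w(0)$, taken over all words of length $N$, equidistribute with respect to $\mu$. So $\mu_0\le\Phi_*\mu$, and likewise the translate of $\mu_0$ by $b$ is at most $\ell^C\wt\Phi_*\wt\mu$.

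Let $G\eqdef\wt\Psi(\Phi+b)$, which is a smooth increasing diffeomorphism where it is defined, and let $\mu_1(E)\eqdef\wt\mu(G(E))$. We have shown that $\mu$ and $\mu_1$ are not mutually singular on the open set where $g_1(0)<x<1$ and $\wt g_1(0)<G(x)<1$. By the differentiation theorem for measures on the line, there are a point $x\in\Lambda\setminus X$ in this set and a number $k_0>0$ such that
\begin{equation}\label{eq:dens}
\lvert\mu_1-k_0\mu\rvert(E)=o(\mu(E))
\end{equation}
as the interval $E\ni x$ shrinks to $x$.

Choose $w_n\in\cW$ with $\lvert w_n\rvert\to\infty$ and $x\in E_n\eqdef g_{w_n}(I)$. The interval $\wt\theta(G(E_n))$ has length $\asymp\ell^{-\lvert w_n\rvert}$. It contains three consecutive $\ell$-adic intervals of comparable length, and the cylinder which corresponds to the middle one lies in $G(E_n)$. Appending the letter $1$ to its word, we get for large $n$ a word $v_n\in\cW$ such that $\wt g_{v_n}(I)\subset G(E_n)$ and $\lvert w_n\rvert-\lvert v_n\rvert$ is bounded. We may assume that this difference is a constant $j$. Let
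\[
H_n\eqdef g_{w_n}^{-1}\circ G^{-1}\circ\wt g_{v_n}\colon I\to I .
\]
By~\eqref{eq:dens}, $\mu(H_n(E))\to k_0^{-1}\ell^j\,\wt\mu(E)$ for every interval $E$. As $\mu$ has no atoms, the lengths of the intervals $H_n(I)$ are bounded below. By Lemma~\ref{lem:dist} it follows that $H_n'\asymp1$, and then that $(H_n)$ is bounded in every $C^k$ norm. Any limit $H$ of this sequence has the required properties.
\end{proof}

Thus we have
\begin{equation}\label{eq:affine}
\theta\circ H=k\,\wt\theta+b_0,\qquad b_0\eqdef\theta(H(0)).
\end{equation}

\begin{lemma}\label{lem:unit}
The numbers $b_0$, $k$, and $1/k$ belong to $\bZ[1/\ell]$, and $H(\wt X)\subset X$.
\end{lemma}

\begin{proof}
We show that a point $x\in[0,1)$ belongs to $X$ if and only if there is $c>0$ such that
\begin{equation}\label{eq:thin}
0<\mu([x,x+\varrho])\le\exp(-c\varrho^{-s})\quad\text{ for all small }\varrho>0 .
\end{equation}
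Points of $X$ satisfy~\eqref{eq:thin}, because $\mu([0,\varrho])\asymp\ell^{-\Phi(\varrho)}$ and $\Phi(\varrho)\asymp\varrho^{-s}$ for small $\varrho$.

Conversely, let $x\notin X$ satisfy the first inequality. Take a limit of itineraries of points of $\Lambda$ which decrease strictly to $x$. This is an itinerary of $x$ which ends neither in $0^\infty$ nor in $(\ell-1)^\infty$. So it has infinitely many prefixes $w$ which end in a non-zero letter and are followed by a letter other than $\ell-1$. By~\eqref{eq:size}, $\varrho\eqdef\lvert g_w(I)\rvert\le C'\lvert w\rvert^{-\kappa}$. Hence
\[
\mu([x,x+\varrho])\ge\ell^{-\lvert w\rvert-1}\ge\exp(-C''\varrho^{-1/\kappa}).
\]
As $1/\kappa<s$, the second inequality in~\eqref{eq:thin} fails.

Since $s=\wt s$, Proposition~\ref{prop:H} now shows that a point $x\in[0,1)$ belongs to $\wt X$ if and only if $H(x)\in X$. So $\zeta\mapsto k\zeta+b_0$ maps $\bZ[1/\ell]\cap[0,1)$ onto $\bZ[1/\ell]\cap[b_0,b_0+k)$, and the lemma follows.
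\end{proof}

\subsection{Shift equivalence and conjugacy}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
By~\eqref{eq:GR} and Legendre duality, $P(t)$ is the supremum of $\alpha(\dim_{\rm H}\cL(\alpha)-t)$ over all $\alpha$ for which the dimension is positive. So (i) implies (ii).

Assume (iii). For $x\in\Lambda$ outside a countable set we may differentiate $\wt f^n\circ\pi=\pi\circ f^n$ along $\Lambda$, which gives $(\wt f^n)'(\pi(x))\asymp(f^n)'(x)$. So $\pi$ maps $\cL(\alpha)$ into $\wt\cL(\alpha)$, up to a countable set, and it preserves Hausdorff dimension. Together with the same statement for $\wt\pi$, this gives (i).

Assume (ii), and let $H$ be as in~\eqref{eq:affine}. Choose a word $w$ such that $g_w(I)$ lies in the interior of $H(I)$. For large $j$ put
\[
\wt\pi\eqdef f^j\circ H,\qquad\pi\eqdef\wt f^j\circ H^{-1}\circ g_w .
\]
By Lemma~\ref{lem:unit}, the numbers $\wt n=\ell^jk$ and $n=\ell^{j-\lvert w\rvert}/k$ are integers, and
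\[
\theta\circ\wt\pi=\wt n\,\wt\theta\bmod1\ \text{ on }\wt\Lambda,\qquad
\wt\theta\circ\pi=n\,\theta\bmod1\ \text{ on }\Lambda .
\]
Multiplications by integers commute, and $n\wt n=\ell^{2j-\lvert w\rvert}$. As $\theta$ and $\wt\theta$ are injective on the limit sets outside countable sets, we obtain (iii) with $N=2j-\lvert w\rvert$.

Finally, let $\ell$ be prime. Then $k$ is a power of $\ell$. For large $j$, the map $\zeta\mapsto k\zeta+b_0$ sends the $\ell$-adic interval of the word $0^j1$ onto the $\ell$-adic interval of a word $w$ which ends in $1$. By Lemma~\ref{lem:unit}, $H(\wt g_{0^j1v}(0))=g_{wv}(0)$ for every word $v$. The maps $g_w$ and $\wt g_{0^j1}$ are $C^\infty$ on $I$. So $g_w^{-1}\circ H\circ\wt g_{0^j1}$ is a $C^\infty$ diffeomorphism between the convex hulls of $\wt\Lambda$ and $\Lambda$ which sends $\wt g_v(0)$ to $g_v(0)$ for every $v$. These points are dense in $\wt\Lambda$, so it is a conjugacy. Conversely, a conjugacy gives (iii) with $N=0$.
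\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:1}]
Neither system is resonant, so by Theorem~\ref{thm:1} we may assume that both are projective. Let $h$ be a coordinate on $(0,1]$ in which the branches of $f$ are M\"obius maps. Then $h\circ g_1$ is another such coordinate, and it is smooth on all of $I$. After a further M\"obius change of coordinate, $f$ acts on $[0,\infty]$ with the inverse branches
\[
\sigma\mapsto\sigma+1,\qquad\sigma\mapsto\frac\sigma{\sigma+c},\qquad c>1 .
\]
The second branch has derivative $c/(\sigma+c)^2<1$. Hence $c$ is the largest of the numbers $\lim_{n\to\infty}n^2/M_n(w)$, $w\in\cW$. If the spectra agree, then Theorem~\ref{thm:2} gives $c=\wt c$, and the systems are $C^\infty$ conjugate.
\end{proof}

\end{document}
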